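\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rex}[thm]{Running Example}

\newcommand{\K}{\mathbf{K}}
\newcommand{\KL}{\mathbf{K4.3}}
\newcommand{\SL}{\mathbf{S4.3}}
\newcommand{\SF}{\mathbf{S5}}
\newcommand{\LQ}{\mathbf{L}_{\mathbb{Q}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\al}{\operatorname{alph}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Commutators with a linear component]{The decision problem for commutators of modal logics with a linear component}
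\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the commutator of any of the modal logics $\KL$, $\SL$ and $\mathrm{Log}(\mathbb{Q},<)$ with either $\K$ or $\SF$ is decidable, settling a problem raised by Kurucz. None of these six logics has the finite model property. We then show that the three commutators with $\K$ cannot be decided in multiply recursive time, even for formulas in which the second modality is not nested. All the decidability results are deduced from a sound and complete calculus that describes the intervals of the canonical model by means of well-quasi-ordered finite states.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Context, aims and motivation}
A basic way of combining two theories is to put their operations side by side and require them to commute. For normal modal logics $L_0$ and $L_1$, the result is the \emph{commutator} $[L_0,L_1]$ of Gabbay and Shehtman~\cite{GS}. This is the least normal bimodal logic that contains $L_0$, $L_1$ and the axioms
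\[
\Diamond_0\Diamond_1p\leftrightarrow\Diamond_1\Diamond_0p,
\qquad
\Diamond_0\Box_1p\to\Box_1\Diamond_0p .
\]

To see what the axioms say, take the cartesian product of two Kripke frames, and let $\Diamond_0$ move along its rows and $\Diamond_1$ along its columns. The axioms then express that three corners of a rectangle can be completed by a fourth. So $[L_0,L_1]$ is contained in the \emph{product logic} $L_0\times L_1$ determined by such frames. The two agree when the components are Horn axiomatisable~\cite{GS}. Moreover, for a finitely Horn axiomatisable $L$, the logics $[L,\K]$ and $[L,\SF]$ have the finite model property and are decidable~\cite{GS,Sh}.

The logics of linear time fall outside these results. The standard ones are $\KL$, $\SL$ and $\LQ=\mathrm{Log}(\mathbb{Q},<)$, determined respectively by the strict linear orders, the reflexive linear orders and the rationals. Their products with $\K$ and $\SF$ are decidable, by work of Reynolds~\cite{Re} and Wolter~\cite{Wo}; see also~\cite{Book}. This does not decide the commutators, which can be much weaker. For example, Kurucz and Marcelino~\cite{KM} showed that $\KL\times\K$ is not even finitely axiomatisable. Finite models do not help either, since Kurucz~\cite{Ku} proved that all six commutators lack the finite model property. Closely related commutators are undecidable, including that of $\KL$ with the logic $\mathbf{Diff}$ of inequality~\cite{HK}, whose frames are very close to those of $\SF$.

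Kurucz left the decision problem for the six commutators open, asking whether the mosaic arguments used for the products could be adapted to them~\cite[Section~5(I)]{Ku}. Our first aim is to prove that all six are decidable. Our second is to show that, when the second component is $\K$, no search through a primitive recursively bounded supply of mosaics can decide them. Table~\ref{tab:results} shows the outcome for $\KL$.

\begin{table}[htb]
\begin{tabular}{|c|cc|}
\hline
$L$ & $\KL\times L$ & $[\KL,L]$\\ \hline
$\K$ & decidable \cite{Wo,Book} & decidable, not multiply recursive (this paper)\\
$\SF$ & decidable \cite{Re} & decidable (this paper)\\
$\mathbf{Diff}$ & undecidable \cite{HK} & undecidable \cite{HK}\\
$\mathbf{K4}$ & undecidable \cite{Trans} & undecidable \cite{Trans}\\ \hline
\end{tabular}
\medskip
\caption{Products and commutators with $\KL$.}
\label{tab:results}
\end{table}

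\subsection*{Main results}
Our first main result, Theorem~\ref{thm:six}, states that $[L_0,L_1]$ is decidable for every $L_0\in\{\KL,\SL,\LQ\}$ and $L_1\in\{\K,\SF\}$. The central cases are $[\KL,\K]$ and $[\LQ,\K]$, treated in Theorem~\ref{thm:main}. The other four are reduced to them.

The second, Theorem~\ref{thm:lower}, reduces the termination problem for lossy channel systems to every logic between $[\KL,\K]$ and $[\SL,\K]$. None of these logics is therefore decidable in primitive recursive, or even multiply recursive, time. We do not obtain a matching upper bound, and we do not determine the complexity of the commutators with $\SF$.

\subsection*{Technical aspects}
Both results come from one feature of the frames. In a product frame, the second relation matches two rows by an order isomorphism. In a frame for the commutator it is only a bisimulation, so one row may run ahead of the other. The stretch by which it is ahead acts as a lossy queue. We record it as a subword-closed language, called the \emph{credit}. Nesting credits according to modal depth gives a well-quasi-ordered set of finite \emph{states}, and every point of the canonical model turns out to have a greatest state.

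We then give a calculus for passing from the state of a point to the state of an earlier point. Rows may have complicated order types, and here the compactness of the canonical model is essential. Ascending limits can be absorbed into a cluster. Descending limits are handled by a single loop rule, reminiscent of the acceleration of Karp and Miller~\cite{KaM}. Derivations are finite certificates of satisfiability, and this suffices because the logics are finitely axiomatisable.

The closest precedent is the work of Gabelaia, Kurucz, Wolter and Zakharyaschev~\cite{Exp} on products with expanding domains, where well-quasi-orders give decidability and lossy channel systems give lower bounds. Their models have aligned rows and need not satisfy both commutativity axioms. Enumerating infinite models to decide a finitely axiomatisable logic is a method used for extensions of $\KL$ in~\cite{ZA}. Our induction along intervals is in the tradition of L\"auchli and Leonard~\cite{LL}. Finally, our lower bound generates a descending chain by a variant of the formulas in~\cite{Ku,HK}.

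\subsection*{Outline}
Section~\ref{sec:frames} fixes notation for frames and canonical models. Section~\ref{sec:states} introduces credits and states. Section~\ref{sec:calculus} develops the calculus and proves decidability in the two central cases. The lower bound is in Section~\ref{sec:lower}, and the remaining commutators are treated in Section~\ref{sec:applications}.

\section{Commuting frames and canonical models}
\label{sec:frames}

\subsection{Commuting frames}
We use~\cite{BRV} for general background. Formulas are built from variables by the Boolean connectives, $\Diamond_0$ and $\Diamond_1$. The \emph{depth} of a formula is its nesting depth of $\Diamond_1$.

Let $<$ be a transitive relation, which may have reflexive points. We write $x\le y$ if $x<y$ or $x=y$, and put
\[
R(x)=\{y: x<y\},\qquad \up x=\{y:x\le y\},\qquad \up X=\textstyle\bigcup_{x\in X}\up x .
\]
We say that $x$ \emph{sees} the points of $R(x)$, and that $x$ is a \emph{dead end} if there are none. We write $x\sim y$ if $x\le y\le x$, and $[x]$ for the class of $x$. A class is either a single irreflexive point or a cluster, on which $<$ is universal. A point $x\in X$ is \emph{first} in $X$ if $X\subseteq\up x$, and \emph{last} is defined dually. It is \emph{minimal} in $X$ if every $y\in X$ with $y\le x$ has $y\sim x$. The relation $<$ is \emph{weakly connected} if any two points of any set $\up x$ are comparable under $\le$.

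\begin{defi}
A \emph{commuting frame} is a set with a transitive, weakly connected relation $<$ and a relation $S$ such that:
\begin{itemize}[leftmargin=4.5em]
\item[(lcom)] if $x<x'$ and $x'Sy'$, then there is $y$ with $xSy$ and $y<y'$;
\item[(rcom)] if $xSy$ and $y<y'$, then there is $x'$ with $x<x'$ and $x'Sy'$;
\item[(conf)] if $xSy$ and $x<x'$, then there is $y'$ with $y<y'$ and $x'Sy'$.
\end{itemize}
If $xSy$, we call $y$ a \emph{child} of $x$ and $x$ a \emph{parent} of $y$.
\end{defi}

The three conditions also hold with $\le$ in place of $<$. The first two give
\begin{equation}\label{eq:up}
\up S(x)=S(\up x).
\end{equation}

The frames for $\KL$ are the transitive, weakly connected ones. For $\SL$ one adds reflexivity. The logic $\LQ$ is axiomatised by adding $\Diamond\top$ and $\Diamond p\to\Diamond\Diamond p$ to $\KL$~\cite{Seg}, so its frames have no dead ends and are \emph{dense}: $x<y$ implies $x<z<y$ for some $z$. All these axioms, and those of the commutator, are Sahlqvist. So for each of our three logics $L_0$, the commutator $[L_0,\K]$ is the logic of the commuting frames in which $<$ is a frame for $L_0$. For $[L_0,\SF]$, one also asks $S$ to be an equivalence relation.

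\begin{rex}
Take two chains $x_2<x_1<x_0$ and $y_2<y_1<y_0$, and a further point $y'<y_1$ incomparable with $y_2$. Make all points reflexive, and let
\[
S(x_2)=\{y_2,y'\},\qquad S(x_1)=\{y',y_0\},\qquad S(x_0)=\{y_1,y_0\}.
\]
This is a commuting frame. Between the rows $\up x_2$ and $\up y_2$, the only child of $x_1$ is $y_0$, and the only parent of $y_1$ is $x_0$. These two edges cross, so the rows cannot be aligned.
\end{rex}

Until the end of Section~\ref{sec:calculus} we treat two cases in parallel. In the \emph{general case}, a \emph{model} is a Kripke model on any commuting frame. In the \emph{dense case}, it is a Kripke model on a dense commuting frame, where dead ends are allowed.

\begin{lem}\label{lem:normal}
From a formula $\psi$ of depth $m$ one can compute a formula $\varphi$ of depth $m$ for which the following are equivalent:
\begin{enumerate}[(i)]
\item $\psi$ is consistent with $[\KL,\K]$ in the general case, or with $[\LQ,\K]$ in the dense case;
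\item in some model, $\varphi\wedge\Box_1^{m+1}\bot$ holds at a point that sees a dead end.
\end{enumerate}
\end{lem}

\begin{proof}
Obtain $\varphi$ by recursively replacing each $\Diamond_0\chi$ with $\Diamond_0(\chi\wedge\Diamond_0\top)$. If $xSy$, then $x$ is a dead end exactly when $y$ is. Deleting the dead ends of a model therefore leaves a commuting frame, and $\psi$ holds at a remaining point exactly when $\varphi$ held there before. In the dense case, what remains is dense and has no dead ends. Thus (ii) implies (i).

Conversely, start with a model of $\psi$ on a frame for the logic in (i). For each connected component $C$ of $<$, add a dead end $\infty_C$ seen by all points of $C$. Put $\infty_C\,S\,\infty_{C'}$ if some point of $C$ has a child in $C'$. In that event every point of $C$ has one, by (lcom) and (conf), and it follows that the new frame is commuting. In the dense case it is dense, since every old point sees an old point. Its dead ends are exactly the new points, so $\varphi$ holds where $\psi$ did. Finally, take copies numbered $0,\dots,m$ of the model, let $<$ act within each copy, and let $S$ lead from copy $i+1$ to copy $i$. Then (ii) holds in copy $m$.
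\end{proof}

\subsection{The canonical model}
Fix $\varphi$ and $m$. Let $W$ be the canonical model, over the variables of $\varphi$, for the logic of our class of models. By Sahlqvist's theorem it is itself a model. It is a compact metrisable space whose clopen sets are the sets defined by formulas. We need four standard facts.
\begin{enumerate}[(T1)]
\item The relations $<$, $\le$ and $S$ are closed.
\item If $x_n\to x$ and $x<y$, there are $y_n\to y$ with $x_n<y_n$ for all large $n$. The same holds for $S$.
\item Let $\theta$ send each point of a model to its theory in $W$. Then $R(\theta x)$ and $S(\theta x)$ are the closures of $\theta R(x)$ and $\theta S(x)$.
\item Every point of a closed set lies above a minimal point of that set. A non-empty closed subset of $\up x$ has a first and a last point.
\end{enumerate}
The first three follow directly from the definition of the canonical relations. The last follows from (T1), compactness and Zorn's lemma. We also use freely that projections of closed relations are closed.

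Let $W_k$ be the clopen set defined by $\Box_1^{k+1}\bot$, so that $W_{-1}=\emptyset$. If $x<x'$, then $x\in W_k$ exactly when $x'\in W_k$. Most of our notions carry a \emph{level} $k\le m$, which we leave implicit. When a point is considered in $W_k$, its children are considered in $W_{k-1}$.

\subsection{Types and languages}
Let $\Phi_k$ be the set of subformulas of $\varphi$ of depth at most $k$. A \emph{$k$-type} is a subset of $\Phi_k$ that respects the Boolean connectives. Each $x\in W_k$ has a type $\tp(x)$, which is locally constant in $x$. For a $k$-type $s$ and a $(k-1)$-type $t$, we write $s\rhd t$ if $\psi\in t$ implies $\Diamond_1\psi\in s$ whenever $\Diamond_1\psi\in\Phi_k$. Thus $xSy$ implies $\tp(x)\rhd\tp(y)$.

By a \emph{language} of level $k$ we always mean a non-empty set of words over the $k$-types that is closed under taking scattered subwords. By Higman's lemma~\cite{Hi}, languages are regular. We write $\al(E)$ for the set of letters occurring in $E$. For a language $E$ of level $k-1$, we define a language of level $k$ by
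\[
E^\sharp=\{s_1\cdots s_n:\text{there is } t_1\cdots t_n\in E\text{ with } s_i\rhd t_i\text{ for all } i\}.
\]
An \emph{atom} is a language of the form $\{\eps,a\}$, or of the form $A^*$ with $A\ne\emptyset$. Atoms of the second form are called \emph{stars}.

The \emph{word} of a chain $z_1<\dots<z_n$ is $\tp(z_1)\cdots\tp(z_n)$. Let $N(x)$ be the set of words of chains in $[x]$. This is an atom, and it is a star exactly when $x$ is reflexive. For $x'\le x$, put
\[
I(x',x)=\up x'\setminus\up x,
\]
and let $E(x',x)$ be the set of words of chains in $I(x',x)$. Every point of $I(x',x)$ sees $x$, by weak connectedness. Hence $E(x'',x)=E(x'',x')E(x',x)$ whenever $x''\le x'\le x$.

\section{The state of a point}
\label{sec:states}

In this section we isolate the information about a point that determines what can be placed before it, and we show that this information is finite.

\subsection{Credits and hulls}

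\begin{defi}
Let $x\in W_k$ and $y\in W_{k-1}$. The \emph{credit} $Q(x,y)$ is the set of words $s_1\cdots s_n$, with $n\ge0$, for which there is a chain
\[
y\le y_1<\dots<y_n<y_{n+1}\in S(x)\qquad\text{with } s_i\rhd\tp(y_i)\text{ for } i\le n .
\]
It is either empty or a language. The \emph{hull} of $x$ is $H(x)=\{y\in\up S(x):Q(x,y)\neq\emptyset\}$.
\end{defi}

So the hull is the convex hull of $S(x)$ with respect to $\le$.

\begin{rex}
These definitions make sense in any model. In our example, $H(x_0)=\{y_1,y_0\}$ and $H(x_1)=\{y',y_1,y_0\}$. The point $y_1$ is not a child of $x_1$. It must still be remembered at $x_1$, because the child $y_2$ of $x_2$ is attached directly to it.
\end{rex}

\begin{lem}\label{lem:credit}\leavevmode
\begin{enumerate}[(a)]
\item If $x'<x$, then $Q(x',y)N(x')\subseteq Q(x,y)$.
\item If $y'\le y$ and $Q(x,y)\ne\emptyset$, then $Q(x,y')=E(y',y)^\sharp Q(x,y)$.
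\item For each word $u$, the conditions $u\in Q(x,y)$ and $y\in H(x)$ define closed relations, which depend only on $[x]$ and $[y]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take a chain witnessing $u\in Q(x',y)$, ending at $w\in S(x')$, and let $z_1<\dots<z_r$ be a chain in $[x']$. Applying (conf) along $x'\le z_1<\dots<z_r<x$ gives a chain $w\le w_1<\dots<w_r<w_{r+1}$ with $z_iSw_i$ for $i\le r$ and $xSw_{r+1}$. Replacing $w$ by $w_1,\dots,w_{r+1}$ gives the required witness.

For (b), a witnessing chain from $y'$ splits into a part in $I(y',y)$ and a part in $\up y$. If the second part contributes no letters, we use $\eps\in Q(x,y)$. Conversely, any chain in $I(y',y)$ can be put in front of a witnessing chain from $y$.

In (c), closedness follows from (T1). Invariance follows from (a) and~\eqref{eq:up}.
\end{proof}

\subsection{States}
For $x\in W_k$, let $\Delta(x)$ be the set of $\Diamond_0\psi\in\Phi_k$ such that $\psi$ holds somewhere in $\up x$. It is determined by $\tp(x)$.

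\begin{defi}
A \emph{state} of level $k$ is a tuple $\sigma=(\Delta,N,P,O)$. Here $\Delta$ is a set of formulas $\Diamond_0\psi\in\Phi_k$, $N=N(\sigma)$ is an atom of level $k$, and $P$ and $O$ are finite sets of configurations of level $k$. A \emph{configuration} of level $k>0$ is a pair $(Q,\tau)$ of a language of level $k$ and a state of level $k-1$. There are no configurations of level $0$.

We write $(x,y)\models(Q,\tau)$ if $y\in H(x)$, $Q\subseteq Q(x,y)$ and $y\models\tau$. We write $x\models\sigma$ if:
\begin{enumerate}[(S1)]
\item $\Delta=\Delta(x)$ and $N\subseteq N(x)$;
\item for each $c\in P$ there is $y$ with $(x,y)\models c$;
\item for each $y\in H(x)$ there are $y'\le y$ and $c\in O$ with $(x,y')\models c$.
\end{enumerate}
\end{defi}

One may think of $P$ as listing positions to which children of earlier points \emph{can} be attached, and of $O$ as listing those at which (lcom) \emph{obliges} us to attach something.

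We order configurations and states by recursion on the level. Put $(Q,\tau)\preceq(Q',\tau')$ if $Q\subseteq Q'$ and $\tau\preceq\tau'$. Put $(\Delta,N,P,O)\preceq(\Delta',N',P',O')$ if $\Delta=\Delta'$, $N\subseteq N'$, every member of $P$ is below a member of $P'$, and every member of $O'$ is above a member of $O$. Satisfaction of a state or configuration clearly implies satisfaction of all smaller ones.

\begin{lem}\label{lem:wqo}
The configurations of a given level, and the states of a given level, are countable and well-quasi-ordered by $\preceq$.
\end{lem}

\begin{proof}
Countability holds because languages are regular. We use the following facts about better-quasi-orders~\cite{NW,Ma}. They are well-quasi-orders, and they include the finite quasi-orders. They are closed under finite products, under pulling back along functions, and under forming finite words with the subword order. They are also closed under power sets, ordered by $X\preceq X'$ if each member of $X$ is below a member of $X'$.

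On downward closed sets this last order is inclusion. So languages are better-quasi-ordered by inclusion. The condition on $O$ and $O'$ says that the complement of the upward closure of $O$ is contained in the complement of the upward closure of $O'$. The claim now follows by induction on the level.
\end{proof}

\begin{lem}\label{lem:closed}
The conditions $x\models\sigma$ and $(x,y)\models c$ define closed sets, and depend only on $[x]$ and $[y]$.
\end{lem}

\begin{proof}
We use induction on the level and Lemma~\ref{lem:credit}(c). The only point that is not immediate is the closedness of (S3). Let $x_n\to x$ with $x_n\models\sigma$, and let $y\in H(x)$. Choose $w\in S(x)$ with $w\le y$. By (T2), there are $w_n\in S(x_n)$ converging to $w$. Choose $y_n'\le w_n$ and $c_n\in O$ with $(x_n,y_n')\models c_n$. On a subsequence, $c_n$ is a constant $c$ and $y'_n$ converges to some $y'$. Then $y'\le w\le y$ and $(x,y')\models c$.
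\end{proof}

\subsection{Greatest states}

\begin{prop}\label{prop:st}
We can assign to each $x\in W_k$ a state $\st(x)=(\Delta(x),N(x),P,O)$, depending only on $[x]$, so that the following hold. Here $\cf(x,y)=(Q(x,y),\st(y))$ for $y\in H(x)$.
\begin{enumerate}[(a)]
\item $P$ consists of configurations $\cf(x,y)$ with $y\in H(x)$, and every such configuration is below a member of $P$.
\item $O$ consists of configurations $\cf(x,y)$ with $y$ minimal in $H(x)$, and every such configuration is above a member of $O$.
\item $x\models\sigma$ if and only if $\sigma\preceq\st(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $k$. By (c) at level $k-1$, for $y\in H(x)$ we have $(x,y)\models c$ exactly when $c\preceq\cf(x,y)$.

Let $C=\{\cf(x,y):y\in H(x)\}$, and let $c_0\preceq c_1\preceq\cdots$ lie in $C$. The sets $\{y:(x,y)\models c_n\}$ are closed, non-empty and decreasing. A point of their intersection yields an upper bound for the sequence in $C$. As $C$ is countable, Zorn's lemma shows that each of its members is below a maximal one. By Lemma~\ref{lem:wqo}, there are finitely many maximal members up to equivalence, which gives $P$. The set $O$ exists because every subset of a well-quasi-order has a finite basis. We make the same choices throughout $[x]$.

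By (T4) we have $x\models\st(x)$, which gives one direction of (c). For the other, let $x\models\sigma$. The comparisons of the first three components follow from (S1), (S2) and (a). If $y$ is minimal in $H(x)$, the point $y'$ supplied by (S3) has $y'\sim y$. So $\cf(x,y)=\cf(x,y')$ is above a member of the last component of $\sigma$.
\end{proof}

\section{The calculus of intervals}
\label{sec:calculus}

We now define two judgements on states of level $k$. A \emph{step} $\sigma\to\sigma'$ will mean that a single class satisfying $\sigma'$ can be placed immediately before any point satisfying $\sigma$. The judgement $\sigma\Rightarrow_E\sigma'$, for a language $E$, will mean the same for a whole interval containing the words of $E$. Steps of level $k$ are defined from the judgements of level $k-1$.

\subsection{The rules}
Let $\sigma'=(\Delta',N,P',O')$ be a state of level $k$, and put $A=\al(N)$. A $(k-1)$-type $t$ is \emph{compatible} with $A$ if $s\rhd t$ for some $s\in A$. An atom $M$ of level $k-1$ \emph{covers} $A$ if for each $s\in A$ there is $t\in\al(M)$ with $s\rhd t$. It \emph{matches} $N$ if it covers $A$, all its letters are compatible with $A$, and it is a star exactly when $N$ is.

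\begin{defi}
Relative to $\sigma'$, there are three kinds of \emph{move} from a configuration $(Q,\tau)$ to a configuration $(Q',\tau')$.
\begin{itemize}[leftmargin=5em]
\item[\emph{Wait}:] $\tau'=\tau$ and $Q'N\subseteq Q$.
\item[\emph{Enter}:] $\tau\to\tau'$, the atom $N(\tau')$ matches $N$, and $Q'N\subseteq N(\tau')^\sharp Q$.
\item[\emph{Extend}:] $N$ is a star, $\tau\Rightarrow_E\tau'$, all letters of $E$ are compatible with $A$, and $Q'\subseteq E^\sharp Q$.
\end{itemize}
A \emph{route} is a sequence of configurations $c_0,\dots,c_r$, with $r\ge1$, joined by one wait or enter move followed by extend moves, and subject to two final conditions. First, $c_r=(Q_r,\tau_r)$ is above a member of $O'$. Secondly, either $N(\tau_r)$ is a star that covers $A$, or the route consists of a single enter move.
\end{defi}

\begin{rex}
In passing from $x_0$ to $x_1$, the point $y_1$ is carried over by a wait move. Its credit pays for $x_1$, thanks to the cluster at $y_0$. A further extend move leads from $y_1$ to the new point $y'$, which (lcom) requires.
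\end{rex}

\begin{defi}
For $\sigma=(\Delta,N(\sigma),P,O)$ and $\sigma'$ as above, we write $\sigma\to\sigma'$ if the following hold.
\begin{enumerate}[(R1)]
\item $\Delta'=\Delta\cup\{\Diamond_0\psi\in\Phi_k:\psi\in s\text{ for some } s\in A\}$. The formulas $\Diamond_0\psi$ in each $s\in A$ are exactly those of $\Delta'$ if $N$ is a star, and those of $\Delta$ otherwise.
\item If $\Diamond_1\psi\in s\in A$, there are $(Q,\tau)\in P'$ and $t\in\al(N(\tau))$ with $s\rhd t$ and $\psi\in t$.
\item Every member of $O$ is the start of a route.
\item For every $c'\in P'$ there is $c_0$ below a member of $P$ such that either there is a wait move from $c_0$ to $c'$, or $c'=c_i$ for some route $c_0,\dots,c_r$ and some $i\ge1$.
\item In the dense case, at least one of $N$ and $N(\sigma)$ is a star.
\end{enumerate}
\end{defi}

For a state $\sigma$ and a non-empty set $A$ of types of the same level, let $\sigma[A]$ be obtained by replacing $N(\sigma)$ with $A^*$, and each configuration $(Q,\tau)$ in $P$ and $O$ with $(QA^*,\tau)$.

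\begin{defi}
The judgements $\sigma\Rightarrow_E\sigma'$ are generated by four rules.
\begin{itemize}[leftmargin=7em]
\item[\emph{Step}:] if $\sigma\to\sigma'$, then $\sigma\Rightarrow_{N(\sigma')}\sigma'$.
\item[\emph{Composition}:] if $\sigma\Rightarrow_E\sigma'$ and $\sigma'\Rightarrow_{E'}\sigma''$, then $\sigma\Rightarrow_{E'E}\sigma''$.
\item[\emph{Weakening}:] if $\sigma'\preceq\sigma$, then $\sigma\Rightarrow_E\sigma'$, provided that $E=\{\eps\}$ or that $N(\sigma)$ is a star containing $E$.
\item[\emph{Loop}:] if $\sigma\Rightarrow_E\sigma$ and $A=\al(E)\neq\emptyset$, then $\sigma\Rightarrow_{A^*}\sigma[A]$.
\end{itemize}
\end{defi}

\subsection{Soundness}

\begin{prop}\label{prop:sound}
Let $x\in W_k$ and $x\models\sigma$.
\begin{enumerate}[(a)]
\item If $\sigma\to\sigma'$ and $A=\al(N(\sigma'))$, there are points $x_s\in W_k$, for $s\in A$, with $\tp(x_s)=s$ and $x_s\models\sigma'$. They satisfy $R(x_s)=\up x\cup\{x_t:t\in A\}$ if $N(\sigma')$ is a star, and $R(x_s)=\up x$ otherwise.
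\item If $\sigma\Rightarrow_E\sigma'$, there is $x'\le x$ with $x'\models\sigma'$ such that all points of $I(x',x)$ have types in $\al(E)$, and every non-empty word of $E$ is the word of a chain $z_1<\dots<z_n$ with $x'\le z_1$ and $z_n<x$.
\end{enumerate}
\end{prop}

\begin{proof}
We assume both parts at level $k-1$ and begin with (a). Write $\sigma'=(\Delta',N,P',O')$. For $y\in W_{k-1}$, put
\[
Q^-(y)=\{u:uN\subseteq Q(x,y)\},
\]
and call $y$ \emph{live} if $Q^-(y)\ne\emptyset$, that is, if $N\subseteq Q(x,y)$. Points below a live point are live. When $N$ is not a star, a live point $y$ is \emph{admissible} if $R(y)\subseteq\up S(x)$. When $N$ is a star, it is \emph{admissible} if all points of $\up y\setminus\up S(x)$ are live and have types compatible with $A$.

A \emph{tip} is an admissible point $y$ such that $N(y)$ covers $A$, the point $y$ is reflexive if $N$ is a star, and some $(Q,\tau)\in O'$ has $Q\subseteq Q^-(y)$ and $y\models\tau$. The set $T$ of tips is a union of classes.

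\smallskip\noindent\emph{Following a route.}
Let $c_i=(Q_i,\tau_i)$, for $0\le i\le r$, form a route, and suppose that $(x,y_0)\models c_0$. We construct admissible points $y_r\le\dots\le y_1$ below $y_0$, with $y_i\models\tau_i$ and $Q_i\subseteq Q^-(y_i)$ for $i\geq 1$.

If the first move is a wait, take $y_1=y_0$. It is admissible because $\up y_0\subseteq\up S(x)$. If it is an enter move, let $y_1$ be one of the points given by (a) at level $k-1$, applied to $y_0$. Then $Q(x,y_1)\supseteq N(\tau_1)^\sharp Q_0\supseteq Q_1N$. The description of $R(y_1)$ shows that $y_1$ is admissible, since $N(\tau_1)$ matches $N$. For an extend move, apply (b) at level $k-1$ to $y_i$ to get $y_{i+1}$. The points of $I(y_{i+1},y_i)$ are live and have compatible types, so $y_{i+1}$ is admissible. Also
\[
Q(x,y_{i+1})\supseteq E^\sharp Q(x,y_i)\supseteq E^\sharp Q_iN\supseteq Q_{i+1}N .
\]
The final conditions on a route show that $y_r$ is a tip and that $y_r<y_0$.

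Together with (S3) and (R3), this gives the first of the following statements. In particular $\up S(x)\subseteq\up T$. With (S2) and (R4), it then gives the second.
\begin{gather}
\text{Every } y\in\up S(x)\text{ is seen by a tip.}\label{eq:tip}\\
\text{For each }(Q,\tau)\in P'\text{ there is } y\in\up T\text{ with } Q\subseteq Q^-(y)\text{ and } y\models\tau.\label{eq:supply}
\end{gather}

\smallskip\noindent\emph{The new points.}
Adjoin to $W$ new points $x_s$, for $s\in A$. Let $R(x_s)$ be as in the statement, let the variables true at $x_s$ be those in $s$, and put
\[
S(x_s)=\{y\in\up T: y\text{ is live and } s\rhd\tp(y)\}.
\]
The class of every tip contains a child of each $x_s$, so $\up S(x_s)=\up T$. We claim that, with credits computed in the enlarged structure,
\begin{equation}\label{eq:residual}
Q^-(y)\subseteq Q(x_s,y)\qquad\text{for all } y\in\up T\text{ and } s\in A .
\end{equation}
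Let $u=s_1\cdots s_n\in Q^-(y)$. If $N=\{\eps,s\}$, then in a chain witnessing $us\in Q(x,y)$ the point $y_{n+1}$ is a child of $x_s$, as required. If $N=A^*$, then $usv\in Q(x,y)$ for each $v\in A^*$. So there is a chain $y\le y_1<\dots<y_{n+1}$ with $s_i\rhd\tp(y_i)$ for $i\le n$, with $s\rhd\tp(y_{n+1})$, and with $v\in Q(x,y_{n+1})$. For each $v$ such chains form a closed set. These sets have the finite intersection property, since finitely many words are subwords of their concatenation. So one chain works for all $v$, and its last point is a child of $x_s$. This proves~\eqref{eq:residual}.

\smallskip\noindent\emph{The frame conditions.}
The enlarged relation $<$ is transitive and weakly connected. In the dense case it is dense, by (R5). It remains to check the three commutation conditions at $x_s$.

For (lcom), let $x_s<z$ and $zSy$. If $z\in\up x$, then $y$ is seen by a tip, by~\eqref{eq:up} and~\eqref{eq:tip}. If $z$ is new, then $y\in\up T$ and tips are reflexive, so the same holds. The class of this tip contains the required child of $x_s$.

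For (rcom), let $x_sSy$ and $y<y'$. If $y'\in\up S(x)$, we use~\eqref{eq:up}. Otherwise, as $y'$ is seen by an admissible point, $N$ is a star and $y'$ is live with compatible type. So $y'$ is a child of some $x_t$.

For (conf), let $x_sSy$ and $x_s<z$. Since $s\in Q(x,y)$, the point $y$ sees a child of $x$. This settles the case $z\in\up x$, by (conf) in $W$. If $z=x_t$, then $N$ is a star and $s\in Q^-(y)$. By~\eqref{eq:residual}, $y$ sees a child of $x_t$.

\smallskip\noindent\emph{Types and states.}
An induction on formulas shows that $x_s$ has type $s$. The case of $\Diamond_0$ is (R1). If $\Diamond_1\psi$ holds at $x_s$, then it lies in $s$ by the definition of $\rhd$. If it lies in $s$, then (R2) and~\eqref{eq:supply} provide a live class in $\up T$ containing a point of type $t$ with $s\rhd t$ and $\psi\in t$. That point is a child of $x_s$.

Now replace each $x_s$ by its theory $\theta x_s\in W_k$. The map $\theta$ fixes $W$. By (T3), $R(\theta x_s)$ has the required form and $S(\theta x_s)$ is the closure of $S(x_s)$. Condition (S1) for $\sigma'$ is then clear, and (S2) follows from~\eqref{eq:supply} and~\eqref{eq:residual}. For (S3), let $C$ be the set of $y'$ such that $(\theta x_s,y')$ satisfies a member of $O'$. It is closed by Lemma~\ref{lem:closed}, and contains $T$ by~\eqref{eq:residual}. So $\up C$ is a closed set containing $S(x_s)$, and hence it contains $H(\theta x_s)$. This proves (a).

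\smallskip
We prove (b) by induction on derivations. For Step we use (a), for Composition we apply the hypothesis twice, and for Weakening we take $x'=x$.

For Loop, iterating the hypothesis gives points $x_n\models\sigma$ with $x_0=x$ and $x_{n+1}<x_n$. Let $x'$ be the limit of a subsequence. Then $x'\models\sigma$ by Lemma~\ref{lem:closed}, and $x'<x_n$ for all $n$. For $s\in A$, choose points $z_n$ of type $s$ with $x_{n+1}\le z_n<x_n$. By (T1), any limit point $z$ of these satisfies $x'<z<x'$. So $x'$ is reflexive and $A^*\subseteq N(x')$, which provides the required chains. Lemma~\ref{lem:credit}(a), applied to $x'<x'$, gives $x'\models\sigma[A]$. Finally, by (T2), each point of $I(x',x)$ is a limit of points of $\bigcup_n\up x_n$. These eventually lie outside the closed set $\up x$, so their types are in $A$, and so is the type of the limit.
\end{proof}

\subsection{Completeness}
The next two results are proved together, by induction on $k$.

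\begin{lem}\label{lem:step}
Let $x'<x$ in $W_k$, and put $N=N(x')$ and $A=\al(N)$.
\begin{enumerate}[(a)]
\item If $I(x',x)=[x']$, then $\st(x)\to\st(x')$.
\item If $x'$ is reflexive and all points of $I(x',x)$ have types in $A$, then $\st(x)[A]\to\st(x')$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (R1) is immediate. For (R5), if $x'$ is irreflexive then $R(x')=\up x$, so density makes $x$ reflexive. For (R2), take a point of $[x']$ of type $s$ and a child $y$ of it at which $\psi$ holds. Then $y\in H(x')$, and we apply Proposition~\ref{prop:st}(a).

For $y\in H(x)$, let $c(y)$ be $\cf(x,y)$ in case (a), and $(Q(x,y)A^*,\st(y))$ in case (b). In the source state of the desired step, every $c(y)$ is below a member of $P$, and every member of $O$ is $c(y)$ for some minimal $y$.

Let $y'\in H(x')$. By Lemma~\ref{lem:credit}(a), $\up y'$ meets $S(x)$. Let $y$ be a first point of the closed set $\up y'\cap\up S(x)$, so that $y\in H(x)$. We call $y$ the \emph{base} of $y'$. The set $I(y',y)$ is contained in $\up S(x')\setminus\up S(x)$. By~\eqref{eq:up}, every point of this last set is a child of a point of $I(x',x)$, and so has a type compatible with $A$.

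\smallskip\noindent\emph{Reaching $\cf(x',y')$ from $c(y)$.}
We show that this can be done by a wait or enter move, followed by extend moves. If $y'\in\up S(x)$, then $y\sim y'$ and a single wait move suffices, by Lemma~\ref{lem:credit}(a). So suppose that $y'\notin\up S(x)$.

In case (b), we wait from $c(y)$ to $c(y)$, and then extend to $\cf(x',y')$. This is allowed because $\st(y)\Rightarrow_{E(y',y)}\st(y')$ by Proposition~\ref{prop:complete} at level $k-1$, and because
\[
Q(x',y')\subseteq Q(x,y')=E(y',y)^\sharp Q(x,y).
\]

In case (a) with $x'$ irreflexive, $y'$ is a child of $x'$, and (rcom) gives $R(y')\subseteq\up S(x)$. So $y'$ is irreflexive and $I(y',y)=\{y'\}$. By induction $\st(y)\to\st(y')$. As $Q(x',y')N\subseteq Q(x,y')=N(y')^\sharp Q(x,y)$, a single enter move suffices.

In case (a) with $x'$ reflexive, we first reach a configuration $\cf(x',y_1)$ with $y'\le y_1\le y$. If $y\in H(x')$, take $y_1=y$ and wait. Otherwise $Q(x',y)=\emptyset$, and so $I(y',y)=\up y'\cap H(x')$. This set is closed, and we let $y_1$ be a last point of it. Then $I(y_1,y)=[y_1]$, and $y_1$ is a child of a point of the cluster $[x']$. By (conf), each point of $[x']$ has a child seen by $y_1$. That child lies in $H(x')$, and hence in $[y_1]$. Thus $N(y_1)$ is a star matching $N$, and there is an enter move from $c(y)$ to $\cf(x',y_1)$ as in the previous paragraph. From $\cf(x',y_1)$ we extend to $\cf(x',y')$, using Lemma~\ref{lem:credit}(b) and Proposition~\ref{prop:complete} at level $k-1$.

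\smallskip\noindent\emph{The final conditions.}
Suppose that $y'$ is minimal in $H(x')$. Then $\cf(x',y')$ meets the first final condition, by Proposition~\ref{prop:st}(b). If $x'$ is irreflexive and $y'\notin\up S(x)$, we used a single enter move. Otherwise $y'\in\up S(v)$ for a point $v\in\{x,x'\}$ with $x'<v$. By (lcom), each point of $[x']$ then has a child that sees $y'$. By minimality this child lies in $[y']$, so $N(y')$ is a star covering $A$. In either event we have a route.

\smallskip\noindent\emph{Conditions (R3) and (R4).}
Let $y_0$ be minimal in $H(x)$. As $y_0\in\up S(x')$, there is a minimal point $y'$ of $H(x')$ with $y'\le y_0$. Its base $y$ satisfies $y\le y_0$, so $y\sim y_0$. Hence $c(y_0)$ starts a route, proving (R3).

For (R4), consider $\cf(x',y')$ for any $y'\in H(x')$. If $y'\in\up S(x)$, we have reached it by a wait move. Otherwise choose a minimal point $y''\le y'$ of $H(x')$. It also lies outside $\up S(x)$. If $x'$ is irreflexive, then $R(y'')\subseteq\up S(x)$ as above, so $y''=y'$ and we are done. If $x'$ is reflexive, then $I(y'',y')\subseteq\up S(x')\setminus\up S(x)$. So we may append an extend move from $\cf(x',y')$ to $\cf(x',y'')$, obtaining a route through $\cf(x',y')$.
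\end{proof}

\begin{prop}\label{prop:complete}
If $x'\le x$ in $W_k$, then $\st(x)\Rightarrow_{E(x',x)}\st(x')$.
\end{prop}

\begin{proof}
Call a pair $z'\le z$ \emph{good} if the conclusion holds for it. Pairs with $z'\sim z$ are good by Weakening, and good pairs compose. By Zorn's lemma, there is a maximal set $Z\subseteq\{z:x'\le z\le x\}$ that contains $x$ and in which all pairs $z'\le z$ are good. It suffices to show that $Z$ has a first point, and that this point lies in $[x']$.

\smallskip\noindent\emph{Descending limits.}
Suppose that $Z$ has no first point, and let $z$ be a first point of its closure. For each $v\in Z$, the closed set $\up v$ omits $z$. So we can choose $z_n\in Z$ converging to $z$, with $z_{n+1}<z_n$. By Lemma~\ref{lem:wqo}, we may also assume that $\st(z_n)\preceq\st(z_{n+1})$. As $z<z_n$ for all $n$, the point $z$ is reflexive. Put $A=\al(N(z))$.

For large $n$, all points of $I(z,z_n)$ have types in $A$. Otherwise there would be points $v_n$ of a fixed type outside $A$, with $z\le v_n<z_n$ for infinitely many $n$, and a limit point of these would lie in $[z]$. Fix such a large $n$. By (T2), each point of $[z]$ is a limit of points of $\bigcup_j\up z_j$, and these eventually lie outside $\up z_n$. So $\al(E(z_j,z_n))=A$ for some $j>n$.

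The pair $z_j\le z_n$ is good and $\st(z_n)\preceq\st(z_j)$. Hence $\st(z_n)\Rightarrow_{E(z_j,z_n)}\st(z_n)$. The Loop rule and Lemma~\ref{lem:step}(b) now give
\[
\st(z_n)\Rightarrow_{A^*}\st(z_n)[A]\to\st(z).
\]
Since $E(z,z_n)=A^*$, the pair $z\le z_n$ is good. Every $v\in Z$ lies above $z_n$ for large $n$, so $z\le v$ is good too. We could therefore add $z$ to $Z$, a contradiction.

\smallskip\noindent\emph{Predecessors and ascending limits.}
Now let $z$ be a first point of $Z$, and suppose that $I=I(x',z)$ is non-empty. We find $w\in I$ such that $w\le z$ is good, which again contradicts maximality. If $I$ has a last point $w$, then $I(w,z)=[w]$ and Lemma~\ref{lem:step}(a) applies.

Otherwise, a last point $\bar w$ of the closure of $I$ lies outside $I$, and so $\bar w\sim z$. Choose $w_n\in I$ converging to $\bar w$, with $\st(w_n)\preceq\st(w_{n+1})$. From $w_n<z$ we get $\bar w<z$, so $z$ is reflexive. By Lemma~\ref{lem:closed}, $\bar w\models\st(w_n)$ for each $n$, and hence $\st(w_n)\preceq\st(z)$. As before, for large $n$ all points of $I(w_n,z)$ have types in $\al(N(z))$, because limits of points $v_n$ with $w_n\le v_n<z$ lie in $[z]$. For such $n$, the pair $w_n\le z$ is good by Weakening.
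\end{proof}

\subsection{Decidability}

\begin{thm}\label{thm:main}
The logics $[\KL,\K]$ and $[\LQ,\K]$ are decidable.
\end{thm}

\begin{proof}
Both logics are finitely axiomatisable, so it suffices to enumerate their consistent formulas. Given $\psi$, take $\varphi$ and $m$ as in Lemma~\ref{lem:normal}. Then $\psi$ is consistent exactly when $\varphi$ holds at a point of $W_m$ that sees a dead end. By Propositions~\ref{prop:sound} and~\ref{prop:complete}, this happens exactly when there are a dead end $x\in W_m$ and a derivable judgement $\sigma\Rightarrow_E\sigma'$ such that
\[
x\models\sigma,\qquad E\ne\{\eps\},\qquad \varphi\in s\text{ for some } s\in\al(N(\sigma')).
\]

This condition is semidecidable, uniformly in $\psi$. Indeed, a dead end of $W_k$ is determined by its valuation and its children, which are dead ends of $W_{k-1}$, and every such choice occurs. So the dead ends of $W_m$ form a finite, computable generated submodel, in which $x\models\sigma$ can be evaluated. Derivations, including the routes and the derivations of lower level that they use, are finite objects. Representing languages by finite automata, we can check all their side conditions effectively.
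\end{proof}

\section{The lower bound}
\label{sec:lower}

We now show that the lossy queues behind the notion of credit can really be programmed.

\subsection{Lossy channel systems}
Write $u\sqsubseteq w$ if $u$ is a scattered subword of $w$. A \emph{lossy channel system} is a finite automaton with FIFO channels that may lose messages at any time. Deciding whether all runs from a given configuration are finite is not possible in primitive recursive time~\cite{Sch}, nor in multiply recursive time~\cite{CS}.

Code a configuration by the word $q\#u_1\#\cdots\#u_r$, which lists the control state and the channel contents, and then insert a new symbol $\$$ after every letter. No two adjacent letters of a code are equal. One code is a subword of another exactly when it arises from it by message losses. A reliable transition of the system is computed on codes by a finite transducer.

We present this transducer as a finite directed graph $G$ whose vertices $e$ carry an input $\inp(e)$ and an output $\out(e)$, each a letter or $\eps$. We can arrange the following. There are a source without incoming edges and a distinct sink without outgoing edges, both with empty input and output. Every vertex lies on a path from the source to the sink, no edge is a loop, and every cycle contains a vertex with non-empty input. The transitions are the pairs $(\inp(B),\out(B))$, for paths $B$ from the source to the sink.

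Let $\Gamma$ consist of three copies of $G$, with \emph{colours} $\gamma\in\mathbb{Z}/3$, together with an \emph{initial path} $B_0$ of colour $0$. The initial path begins at a vertex $e_0$, has empty input, and outputs the code of the initial configuration. Join its end to the source of colour $1$, and join the sink of each colour $\gamma$ to the source of colour $\gamma+1$. A path $e_0,e_1,\dots$ in $\Gamma$ splits into maximal \emph{blocks} $B_0,B_1,\dots$ of constant colour. The system has an infinite run exactly when there is such a path with infinitely many blocks and with
\begin{equation}\label{eq:run}
\inp(B_{j+1})\sqsubseteq\out(B_j)\qquad\text{for all } j.
\end{equation}

\subsection{The encoding}
We use two sets of propositional variables. The \emph{upper labels} are the vertices of $\Gamma$ and a symbol $\rho$. The \emph{lower labels} are listed in Table~\ref{tab:labels}. There $ee'$ ranges over the edges of $\Gamma$, the index $a$ is a letter or $\eps$, and $*$ stands for any index.

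\begin{table}[htb]
\begin{tabular}{|l|l|l|}
\hline
Lower label & Allowed labels of a parent & Allowed labels of later points\\ \hline
$f$ & all & all\\
$q_{ee'}$ & $e'$ & $q_{ee'},\ p_{ee'},\ c_*$\\
$p_{ee'}$ & $e$ & $p_{ee'},\ c_*$\\
$g_e$, for $e$ of colour $\gamma+1$ & $e$ & $g_e,\ h_\gamma,\ d_{\gamma,*},\ c_*$\\
$h_\gamma$ & any $e$ of colour $\gamma$ & $h_\gamma,\ d_{\gamma,*},\ c_*$\\
$d_{\gamma,a}$ & $e$ of colour $\gamma$ with $a\in\{\eps,\out(e)\}$, & $d_{\gamma,*},\ c_*$\\
 & or of colour $\gamma+1$ with $a=\inp(e)$ & \\
$c_e$ & $e$ & $c_*$\\ \hline
\end{tabular}
\medskip
\caption{The lower labels.}
\label{tab:labels}
\end{table}

Given a point $r$, call the points of $\up r$ \emph{upper} and their children \emph{lower}. By (rcom), lower points see only lower points. Let $\chi$ be a formula which says the following at $r$.
\begin{enumerate}[(F1)]
\item The point $r$ has label $\rho$, and it sees a point $x$ such that all of $\up x$ has label $e_0$.
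\item Each upper point has exactly one upper label, each lower point has exactly one lower label, and the restrictions of Table~\ref{tab:labels} hold.
\item Each upper point labelled by a vertex $e$ has a child labelled $p_{ee'}$ for some $e'$. Each lower point labelled $f$ that sees a label $p_{ee'}$ also sees the label $q_{ee'}$.
\item Each upper point labelled by a vertex $e$ outside $B_0$, of colour $\gamma+1$, has a child labelled $g_e$ that sees the label $h_\gamma$.
\end{enumerate}
Such a formula can be written with depth $1$, in polynomial time.

\begin{lem}\label{lem:lower1}
If $\chi$ is satisfiable in a commuting frame, then the system has an infinite run.
\end{lem}

\begin{proof}
Taking copies as in Lemma~\ref{lem:normal}, we may assume that no point is both upper and lower. Call a lower point a \emph{copy} if its label is of the form $q$, $p$ or $c$. Copies see only copies. The \emph{letter} of an upper point is its label, and the letter of a copy is the unique label allowed for its parents.

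Say that an upper point or copy $z$ \emph{spells} a word $e_n\cdots e_0$, with distinct adjacent letters, if the letter sequences of the $\le$-chains in $\up z$ form the set $e_n^*\cdots e_0^*$. Equivalently, $\up z$ splits into $n+1$ non-empty consecutive intervals with letters $e_n,\dots,e_0$. To see this, sort its points by the greatest number of letter changes in a chain starting from them. If $y$ is a copy and $x$ is an upper parent of it, then by (rcom) and (conf) one of them spells a word exactly when the other does.

\smallskip\noindent\emph{Generating a path.}
By (F1), some upper point spells $e_0$. Suppose that an upper point spells $e_n\cdots e_0$. By (F3) it has a child $y$ labelled $p_{e_ne'}$, which spells the same word. By (lcom), some child of $r$ sees $y$. This child is labelled $f$, so it also sees a point $y'$ labelled $q_{e_ne'}$. By weak connectedness and the table, $y'<y$, and $I(y',y)$ consists of points labelled $q_{e_ne'}$, possibly followed by points labelled $p_{e_ne'}$. So $y'$ spells $e'e_n\cdots e_0$, and by (rcom) so does some upper point. We put $e_{n+1}=e'$.

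This yields an infinite path in $\Gamma$. Say that an upper point has \emph{index} $i$ if it spells $e_i\cdots e_0$. Such a point sees points of every smaller index, and sees only points of index at most $i$.

\smallskip\noindent\emph{Comparing blocks.}
Let the block $B_{j+1}$ begin at index $l$ and contain the index $n>l$. We claim that
\begin{equation}\label{eq:prefix}
\inp(e_l)\cdots\inp(e_{n-1})\sqsubseteq\out(B_j).
\end{equation}
Let $\gamma$ be the colour of $B_j$, and choose $x_n<\dots<x_l$ with $x_i$ of index $i$. By (F4), $x_n$ has a child $y_n$ labelled $g_{e_n}$, which sees a point $\bar y$ labelled $h_\gamma$. By (rcom), $\bar y$ has a parent $\bar x$ seen by $x_n$. This parent has colour $\gamma$, so its index is less than $l$.

By (conf), there are $y_n<y_{n-1}<\dots<y_l$ with $x_iSy_i$. The label of $y_{n-1}$ is not $g_{e_n}$, since $e_{n-1}\ne e_n$, and it is not $h_\gamma$, because of the colours. So all $y_i$ with $i<n$ have labels of the form $d$ or $c$, and $\bar y<y_{n-1}$. By (rcom), there are $\bar x<x'_{n-1}<\dots<x'_l$ with $x_i'Sy_i$. All these have index less than $l$. A copy cannot have parents of two different indices, so each $y_i$ with $i<n$ is labelled $d_{\gamma,\inp(e_i)}$.

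Suppose that the index of $x'_l$ is not in $B_j$. Its colour is $\gamma$ or $\gamma+1$, so it lies in a block $B_{j'}$ with $j'\le j-2$. Take a point $x''$ seen by $x_l$ with index in $B_{j-1}$. By (conf), it has a child $y''$ seen by $y_l$. As $x''$ has colour $\gamma-1$, the point $y''$ is a copy. But (rcom) gives $y''$ a parent seen by $x'_l$, whose index is smaller than that of $x''$. This is impossible.

So the indices of all the $x'_i$ lie in $B_j$, and they increase weakly with $i$. By the table, each non-empty $\inp(e_i)$ is the output of the label of $x_i'$. The left side of~\eqref{eq:prefix} is a prefix of a code, so its adjacent letters differ, and they therefore come from different indices. This proves~\eqref{eq:prefix}.

Every cycle of $G$ has non-empty input, so~\eqref{eq:prefix} shows inductively that all blocks are finite. Taking $e_n$ to be a sink gives~\eqref{eq:run}.
\end{proof}

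\begin{lem}\label{lem:lower2}
If the system has an infinite run, then $\chi$ is satisfiable in a reflexive commuting frame.
\end{lem}

\begin{proof}
Take a path satisfying~\eqref{eq:run}. The upper points form a chain $r=x_\infty<\dots<x_1<x_0$, where $r$ is labelled $\rho$ and $x_i$ is labelled $e_i$. The lower points have no children, and form disjoint components of two kinds. All points are reflexive. The commutation conditions can be checked for each component separately.

For each $n$, we take a chain with labels $f$, $q_{e_ne_{n+1}}$, $p_{e_ne_{n+1}}$, $c_{e_{n-1}},\dots,c_{e_0}$. Its last $n+2$ points are children of $x_{n+1},\dots,x_0$ respectively, and its first point is a child of all the other upper points. Here $S$ is the graph of a monotone surjection of chains, so the conditions hold. These components provide (F3).

Next let $n$ be an index in $B_{j+1}$, where $B_j$ has colour $\gamma$ and indices $b,\dots,l-1$. We take a chain
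\[
g<h<D_{l-1}<\dots<D_b<y_{b-1}<\dots<y_0 .
\]
The points $g$, $h$ and $y_i$ are labelled $g_{e_n}$, $h_\gamma$ and $c_{e_i}$. Each $D_i$ is a cluster with the labels $d_{\gamma,\eps}$ and $d_{\gamma,\out(e_i)}$. Define $\eta$ on this chain by $\eta(g)=n$, $\eta(h)=l-1$, and $\eta=i$ on $D_i$ and at $y_i$.

By~\eqref{eq:run}, there is a weakly increasing map $\pi\colon\{l,\dots,n-1\}\to\{b,\dots,l-1\}$ with $\inp(e_i)\in\{\eps,\out(e_{\pi(i)})\}$. Define
\[
\kappa(i)=
\begin{cases}
g & \text{if } i=n,\\
\text{the point of } D_{\pi(i)}\text{ labelled } d_{\gamma,\inp(e_i)} & \text{if } l\le i<n,\\
\text{the point of } D_b\text{ labelled } d_{\gamma,\eps} & \text{if } b\le i<l,\\
y_i & \text{if } i<b .
\end{cases}
\]
Make each $y$ a child of $x_{\eta(y)}$, and each $\kappa(i)$ a child of $x_i$. The maps $y\mapsto x_{\eta(y)}$ and $x_i\mapsto\kappa(i)$ are monotone, and every edge $x_iSy$ satisfies $x_i\le x_{\eta(y)}$ and $y\le\kappa(i)$. This gives (rcom) and (conf).

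Finally, for each point $y$ of the chain, add a point $f_y$ labelled $f$, with $\up f_y=\{f_y\}\cup\up y$. Make it a child of $x_i$ for all $i$ with $\eta(y)\le i\le\infty$. For the new edges, (rcom) and (conf) are witnessed either by reflexivity, by $f_y$, or as for the edge $x_{\eta(y)}Sy$. The points $f_y$ witness (lcom) for all edges. These components provide (F4), and (F1) and (F2) hold by construction.
\end{proof}

\begin{thm}\label{thm:lower}
Let $[\KL,\K]\subseteq L\subseteq[\SL,\K]$. Termination of lossy channel systems reduces in polynomial time to membership in $L$ of formulas of depth $1$. In particular, none of $[\KL,\K]$, $[\LQ,\K]$ and $[\SL,\K]$ is decidable in multiply recursive time.
\end{thm}

\begin{proof}
If the system terminates, then $\neg\chi\in[\KL,\K]$, by Lemma~\ref{lem:lower1} and Kripke completeness. If it does not, then $\neg\chi\notin[\SL,\K]$, by Lemma~\ref{lem:lower2}. For the last claim, note that $\KL\subseteq\LQ\subseteq\SL$.
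\end{proof}

\section{Applications}
\label{sec:applications}

We conclude by deducing from Theorem~\ref{thm:main} that the other four commutators are decidable.

\subsection{Reflexive time}

\begin{prop}\label{prop:refl}
The logic $[\SL,\K]$ is decidable.
\end{prop}

\begin{proof}
Replacing $<$ by $\le$ turns a commuting frame into a reflexive one, and does not change a frame that is already reflexive. So a formula is consistent with $[\SL,\K]$ exactly when the result of recursively replacing each $\Diamond_0\psi$ with $\psi\vee\Diamond_0\psi$ is consistent with $[\KL,\K]$.
\end{proof}

\subsection{Commutators with S5}
An equivalence class can be treated as a parent of its elements. The converse passage needs more care, because a point of a commuting frame may have several parents.

\begin{prop}\label{prop:s5}
Let $L_0\in\{\KL,\SL,\LQ\}$. From a formula $\varphi$ one can compute a formula $\varphi^*$ such that $\varphi$ is consistent with $[L_0,\SF]$ if and only if $\varphi^*$ is consistent with $[L_0,\K]$.
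\end{prop}

\begin{proof}
In this proof, a \emph{type} is a set of subformulas of $\varphi$ that respects the Boolean connectives. Take a new variable $q_t$ for each type $t$. For a subformula $\psi$, obtain $\psi^\circ$ by replacing each outermost $\Diamond_1\xi$ with $\bigvee\{q_t:\xi\in t\}$. Let $t^\circ$ be the conjunction of the $\psi^\circ$ with $\psi\in t$ and the $\neg\psi^\circ$ with $\psi\notin t$. Put $\varphi^*=\Diamond_1\varphi^\circ\wedge\beta\wedge\Box_0\beta$, where
\[
\beta=\bigwedge_t\bigl((q_t\leftrightarrow\Diamond_1t^\circ)\wedge(q_t\to\Box_1q_t)\wedge(\neg q_t\to\Box_1\neg q_t)\bigr).
\]

Suppose that $\varphi$ holds in a model $Y$ on a frame for $[L_0,\SF]$. On the set of $S$-classes, put $X<X'$ if some point of $X$ sees a point of $X'$. By (conf), every point of $X$ then does. So the quotient is a p-morphic image of $(Y,<)$, and hence a frame for $L_0$. Take the disjoint union of $Y$ and the quotient, and let the only $S$-edges lead from each class to its elements. This is a frame for $[L_0,\K]$. Make $q_t$ true at a class, and at its elements, when $t$ is realised in that class. Then $\varphi^*$ holds at the class of a point satisfying $\varphi$.

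Conversely, suppose that $\varphi^*$ holds at $r$, in a model on a frame for $[L_0,\K]$. We work with unimodal models, whose only relation is $<$. For a point $y$ of such a model, let $\tp(y)$ be the set of $\psi$ with $\psi^\circ$ true at $y$, and let $\Theta(y)$ be the set of $t$ with $q_t$ true at $y$. Write $\approx$ for bisimilarity with respect to the variables $q_t$ alone.

Let $Y_0=S(\up r)$. By (rcom), (conf) and $\beta$, we have $x\approx y$ whenever $x\in\up r$ and $xSy$. Call a unimodal model $Y$, on a frame for $L_0$, \emph{adequate} if it has $Y_0$ as a generated submodel and every $y\in Y$ satisfies $\tp(y)\in\Theta(y)$ and $y\approx x$ for some $x\in\up r$. Then $Y_0$ is adequate.

Suppose that $y<y'\approx z'$ in an adequate $Y$. We enlarge $Y$ by a point $z$ with $y\approx z<z'$. Choose $x<x'$ in $\up r$ with $x\approx y$ and $x'\approx y'$. As $\tp(z')\in\Theta(z')=\Theta(x')$, the point $x'$ has a child $w'$ with $\tp(w')=\tp(z')$. By (lcom), $x$ has a child $w<w'$. Note that $w\approx y$ and $w'\approx z'$. Add to $Y$ a fresh copy $\hat v$ of each point $v$ with $w\le v<w'$, keeping the valuation and the relation $<$ among these points, and let every $\hat v$ see all of $\up z'$.

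The result is transitive and weakly connected. It is reflexive, dense or without dead ends if $Y$ is. Each $v$ sees just the points of $\up w'$ and those copied points $v'$ with $v<v'$. Since $w'\approx z'$ and $\tp(w')=\tp(z')$, it follows that $\hat v\approx v$ and, by induction on formulas, that $\tp(\hat v)=\tp(v)$. So the new model is adequate, has $Y$ as a generated submodel, and contains the required point $z=\hat w$.

Starting from $Y_0$, do this for all triples $(y,y',z')$ at once, repeat $\omega$ times, and let $Y$ be the union. Take $\approx$ as the second relation on $Y$. It is an equivalence relation and a bisimulation, so (rcom) and (conf) hold, while (lcom) holds by construction. By adequacy and $\beta$, the types realised in the $\approx$-class of $y$ are exactly those in $\Theta(y)$. Hence $\psi$ and $\psi^\circ$ are equivalent in $Y$ for every subformula $\psi$, and $\varphi$ holds at a child of $r$.
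\end{proof}

Combining Theorem~\ref{thm:main} with Propositions~\ref{prop:refl} and~\ref{prop:s5}, we obtain the solution of the decision problem posed in~\cite{Ku}.

\begin{thm}\label{thm:six}
For every $L_0\in\{\KL,\SL,\LQ\}$ and $L_1\in\{\K,\SF\}$, the commutator $[L_0,L_1]$ is decidable. \qed
\end{thm}

\begin{thebibliography}{GKWZ06}

\bibitem[BRV01]{BRV}
P.~Blackburn, M.~de Rijke and Y.~Venema.
\emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem[CS08]{CS}
P.~Chambart and Ph.~Schnoebelen.
The ordinal recursive complexity of lossy channel systems.
In \emph{Proceedings of LICS 2008}, pages 205--216. IEEE, 2008.

\bibitem[GKWZ03]{Book}
D.~Gabbay, A.~Kurucz, F.~Wolter and M.~Zakharyaschev.
\emph{Many-Dimensional Modal Logics: Theory and Applications}. Elsevier, 2003.

\bibitem[GKWZ05]{Trans}
D.~Gabelaia, A.~Kurucz, F.~Wolter and M.~Zakharyaschev.
Products of `transitive' modal logics.
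\emph{J. Symbolic Logic}, 70:993--1021, 2005.

\bibitem[GKWZ06]{Exp}
D.~Gabelaia, A.~Kurucz, F.~Wolter and M.~Zakharyaschev.
Non-primitive recursive decidability of products of modal logics with expanding domains.
\emph{Ann. Pure Appl. Logic}, 142:245--268, 2006.

\bibitem[GS98]{GS}
D.~Gabbay and V.~Shehtman.
Products of modal logics, part 1.
\emph{Logic J. IGPL}, 6:73--146, 1998.

\bibitem[Hig52]{Hi}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc. (3)}, 2:326--336, 1952.

\bibitem[HK15]{HK}
C.~Hampson and A.~Kurucz.
Undecidable propositional bimodal logics and one-variable first-order linear temporal logics with counting.
\emph{ACM Trans. Comput. Logic}, 16(3), 2015. arXiv:1407.1386.

\bibitem[KM69]{KaM}
R.~M. Karp and R.~E. Miller.
Parallel program schemata.
\emph{J. Comput. System Sci.}, 3:147--195, 1969.

\bibitem[KM12]{KM}
A.~Kurucz and S.~Marcelino.
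Non-finitely axiomatisable two-dimensional modal logics.
\emph{J. Symbolic Logic}, 77:970--986, 2012.

\bibitem[Kur17]{Ku}
A.~Kurucz.
Bimodal logics with a `weakly connected' component without the finite model property.
\emph{Notre Dame J. Formal Logic}, 58:287--299, 2017. arXiv:1502.05834.

\bibitem[LL66]{LL}
H.~L\"auchli and J.~Leonard.
On the elementary theory of linear order.
\emph{Fund. Math.}, 59:109--116, 1966.

\bibitem[Mar01]{Ma}
A.~Marcone.
Fine analysis of the quasi-orderings on the power set.
\emph{Order}, 18:339--347, 2001.

\bibitem[NW68]{NW}
C.~St.~J.~A. Nash-Williams.
On better-quasi-ordering transfinite sequences.
\emph{Proc. Cambridge Philos. Soc.}, 64:273--290, 1968.

\bibitem[Rey97]{Re}
M.~Reynolds.
A decidable temporal logic of parallelism.
\emph{Notre Dame J. Formal Logic}, 38:419--436, 1997.

\bibitem[Sch02]{Sch}
Ph.~Schnoebelen.
Verifying lossy channel systems has nonprimitive recursive complexity.
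\emph{Inform. Process. Lett.}, 83:251--261, 2002.

\bibitem[Seg70]{Seg}
K.~Segerberg.
Modal logics with linear alternative relations.
\emph{Theoria}, 36:301--322, 1970.

\bibitem[She05]{Sh}
V.~Shehtman.
Filtration via bisimulation.
In \emph{Advances in Modal Logic}, volume 5, pages 289--308. King's College Publications, 2005.

\bibitem[Wol00]{Wo}
F.~Wolter.
The product of converse PDL and polymodal K.
\emph{J. Logic Comput.}, 10:223--251, 2000.

\bibitem[ZA95]{ZA}
M.~Zakharyaschev and A.~Alekseev.
All finitely axiomatizable normal extensions of K4.3 are decidable.
\emph{Math. Logic Quart.}, 41:15--23, 1995.

\end{thebibliography}

\end{document}
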